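\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cexp}[1]{\lceil\frac{#1}{2}\rceil}

\begin{document}

\title{Lines avoiding congruent balls and intersections of congruent balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Given a set $\Sigma$ of $n$ unit balls in $\EE^3$, we show that the
  space of lines avoiding the interiors of the balls can have
  combinatorial complexity $\Omega(n^3)$, even when the balls are
  pairwise disjoint and arbitrarily far apart. For unit balls the best
  lower bound known so far was $\Omega(n^2)$, against the
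  $O(n^{3+\epsilon})$ upper bound of Agarwal, Aronov, Koltun and
  Sharir. Our result closes this gap up to the factor $n^\epsilon$.

  To prove the bound, we adapt a device that Karavelas and Tzanaki used
  for convex hulls of spheres: a row of equal balls placed along an
  axis repeats a structure of lower dimension once for every ball. A
  line that touches two consecutive balls of the row has two degrees of
  freedom left. Two further families of unit balls fix them in
  $\Theta(n^2)$ ways, whichever pair of the row is touched.

  Finally, we use the same device to show that: (1) the intersection of
  $n$ unit balls in $\EE^d$ has worst-case complexity
  $\Theta(n^{\cexp{d}})$ for every $d\ge4$, so that the linear bound
  known in $\EE^3$ has no analogue in higher odd dimensions; and (2)
  the space of lines avoiding $n$ disjoint unit balls in $\EE^d$ can
  have complexity $\Omega(n^d)$ for every $d\ge3$.

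  \bigskip\noindent
  \textit{Key words:} discrete geometry, combinatorial complexity,
  lines in space, free lines, visibility, congruent balls, lower bounds
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Let $\Sigma$ be a set of $n$ closed balls in $\EE^d$, where $d\ge3$ is
fixed. We call a line \emph{free} if it meets the interior of no ball
of $\Sigma$, and we denote by $\fF(\Sigma)$ the set of free lines. The
boundary of $\fF(\Sigma)$ is divided into faces according to the balls
to which a line is tangent, and the number of these faces is the
\emph{combinatorial complexity}, or simply the \emph{complexity}, of
$\fF(\Sigma)$. A line in $\EE^d$ has $2d-2$ degrees of freedom. Thus,
for $\Sigma$ in general position, the \emph{vertices} of $\fF(\Sigma)$
are the free lines tangent to $2d-2$ balls. If all balls have radius
one, the vertices are the axes of the unit cylinders that pass through
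$2d-2$ centers and have no center inside.

Free lines in $\EE^3$ arise in visibility computations, in ray shooting
and in the placement of empty cylinders. For obstacles of constant
description size their complexity is $O(n^4)$, and triangles can attain
this bound. Nearly cubic upper bounds are known for polyhedral terrains
\cite{hs94,p94} and for homothetic convex polytopes of constant size
\cite{beg98}. Agarwal, Aronov, Koltun and Sharir \cite{aaks05} proved
that the complexity of $\fF(\Sigma)$ for $n$ unit balls in $\EE^3$ is
$O(n^{3+\epsilon})$ for every $\epsilon>0$, with a constant that
depends on $\epsilon$. Rubin \cite{r12} extended this bound to balls of
arbitrary radii. In the opposite direction, Glisse and Lazard
\cite{gl12} constructed $n$ balls, of unequal radii, whose free lines
have complexity $\Omega(n^3)$. They also showed that the maximal free
\emph{segments} among disjoint unit balls can have complexity
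$\Omega(n^4)$. For free lines among unit balls, which is the problem
studied in \cite{aaks05}, the lower bound has, to the best of our
knowledge, remained $\Omega(n^2)$.

There are precedents for equal radii saving a factor of $n$. The convex
hull of $n$ balls in $\EE^3$ can have quadratic complexity
\cite{bcddy96}, but it has linear complexity if the balls are
congruent. The same is true of their intersection, where the linear
bound goes back to Gr\"unbaum, Heppes and Straszewicz
\cite{g56,h56,s57}. Karavelas and Tzanaki \cite{kt09} determined, in
every odd dimension, how the complexity of the convex hull depends on
the number of balls of each radius.

In this paper we show that equal radii give no such saving for free
lines. We construct $3n+1$ unit balls in $\EE^3$ with at least $4n^3$
free lines tangent to four of them (Theorem~\ref{thm:three}). The balls
are pairwise disjoint, their mutual distances can be made as large as
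we wish, and the lines survive small perturbations of the centers.
Together with the upper bounds of \cite{aaks05,r12}, this shows that
the exponent of the worst-case complexity is three for unit balls, for
disjoint balls, and for disjoint unit balls.

Our starting point is the lower bound construction of \cite{kt09},
which refines those of \cite{bcddy96,bk03}. There, a row of equal
spheres runs along the axis of a prism, and the centers are displaced
very slightly into convex position. The displacement is too small to
change how a sphere meets the prism, but it is enough for every sphere
to appear on the hull. The side facets of the prism are therefore
counted once per sphere. We isolate this mechanism as a lemma about
smooth inequalities, and apply it in the space of lines. Here the row
does not even have to be bent, because the distance from a skew line to
a point moving along the axis is already strictly convex. A nearly
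vertical line can thus touch any two consecutive balls of a vertical
row and miss all the others. Such a line can still be turned around the
axis, and its skew can still be changed. A second family of balls,
which barely enters the cylinder around the row, stops the first motion
in $2n$ positions. A third family, placed very far away, stops the
second motion in $2n$ positions. Neither family is sensitive to the
pair of the row that we chose, so the three counts multiply.

The lemma has two further consequences. The union and the intersection
of $n$ balls in $\EE^d$ have complexity $O(n^{\cexp{d}})$
\cite{a87,a88}. For unions, congruent balls are known to attain this
bound; see Br\"onnimann and Devillers \cite{bd99} for $d=3$, and
Edelsbrunner and Pach \cite{ep24} for all $d$. We show that congruent
balls attain it for intersections as well, in every dimension $d\ge4$
(Theorem~\ref{thm:inter}). The case of interest is that of odd $d\ge5$,
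for which we know of no earlier proof. We also extend the bound for
free lines to $\Omega(n^d)$ in $\EE^d$ (Theorem~\ref{thm:high}); for
$d\ge4$ we do not claim that it is tight.

The paper is organized as follows. Section~\ref{sec:stack} contains the
lemma on smooth inequalities. In Section~\ref{sec:lines} we reduce the
construction of free lines to a problem in one dimension less, and
solve that problem for lines in $\EE^3$. Section~\ref{sec:balls} deals
with unions and intersections of unit balls, and Section~\ref{sec:high}
with free lines in higher dimensions. We close in
Section~\ref{sec:concl} with a summary and some open problems.

\section{Stacks of constraints}
\label{sec:stack}

Consider a finite system of inequalities $\phi\ge0$, where each $\phi$
is a smooth function on an open subset of $\mathbb{R}^D$. An inequality
is \emph{tight} at a point if it holds there with equality. We call a
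point a \emph{simple vertex} of the system if it satisfies all the
inequalities, exactly $D$ of them are tight, and the gradients of these
$D$ functions are linearly independent. This notion does not depend on
the choice of smooth coordinates. Near a simple vertex the solution set
is diffeomorphic to an orthant, so a simple vertex is a face of
dimension zero. By the implicit function theorem it persists, with the
same tight inequalities, under all sufficiently small $C^1$
perturbations of the system. Since we only count simple vertices, all
our lower bounds hold for balls in general position.

Given a function $g(x,\tau)$ and a small step $\eta>0$, we call the $n$
inequalities $g(x,i\eta)\ge0$, $1\le i\le n$, a \emph{stack}. The next
lemma says that a stack uses up two dimensions and multiplies the
number of vertices by $n-1$. We allow several stacks, or none, and we
allow all functions to depend on $\eta$.

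\begin{lemma}\label{lem:stack}
  Let $x^*\in\mathbb{R}^D$, $m\ge0$ and $n\ge2$. Let
  $g_1,\ldots,g_m$ be smooth functions of $(x,\tau,\eta)$, and let
  $f_1,\ldots,f_N$ be smooth functions of $(x,\eta)$, all defined near
  $x=x^*$, $\tau=\eta=0$. Let $I\subseteq\{1,\ldots,N\}$ have $D-2m$
  elements, and suppose that at $x=x^*$, $\tau=\eta=0$:
  \begin{enumerate}
  \item[(i)] $g_s=0$, $\partial_\tau g_s=0$ and $\partial_\tau^2g_s>0$,
    for $1\le s\le m$;
  \item[(ii)] $f_k=0$ for $k\in I$, and $f_k>0$ for $k\notin I$;
  \item[(iii)] the gradients with respect to $x$ of the $D$ functions
    $g_s$, $\partial_\tau g_s$ ($1\le s\le m$) and $f_k$ ($k\in I$) are
    linearly independent.
  \end{enumerate}
  Then for every $(i_1,\ldots,i_m)\in\{1,\ldots,n-1\}^m$ and all
  sufficiently small $\eta>0$, the system
  \[
    g_s(x,i\eta,\eta)\ge0\quad(1\le s\le m,\ 1\le i\le n),\qquad
    f_k(x,\eta)\ge0\quad(1\le k\le N)
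  \]
  has a simple vertex $x(\eta)$, whose tight inequalities are those
  with $i\in\{i_s,i_s+1\}$ and those with $k\in I$. Moreover,
  $x(\eta)\to x^*$ as $\eta\to0$.
\end{lemma}

\begin{proof}
  Fix $(i_1,\ldots,i_m)$, and define
  \[
    G_s(x,\eta)=g_s(x,i_s\eta,\eta),\qquad
    H_s(x,\eta)=\int_0^1\partial_\tau g_s(x,(i_s+t)\eta,\eta)\,dt.
  \]
  These functions are smooth near $(x^*,0)$, and
  \begin{equation}\label{equ:next}
    G_s(x,\eta)+\eta H_s(x,\eta)=g_s(x,(i_s+1)\eta,\eta).
  \end{equation}
  For $\eta=0$ they reduce to $g_s(x,0,0)$ and
  $\partial_\tau g_s(x,0,0)$, respectively. By (i) and (ii), the $D$
  equations $G_s=0$, $H_s=0$ ($1\le s\le m$), $f_k=0$ ($k\in I$) hold
  at $(x^*,0)$. By (iii), their Jacobian matrix with respect to $x$ is
  invertible there. The implicit function theorem gives a solution
  $x(\eta)$, continuous in $\eta$, with $x(0)=x^*$, at which the
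  Jacobian matrix is still invertible.

  Let $\eta>0$ be small. By \eqref{equ:next}, the $D$ inequalities
  named in the statement are tight at $x(\eta)$. Their gradients are
  obtained from the rows of the Jacobian matrix by replacing
  $\nabla H_s$ with $\nabla G_s+\eta\nabla H_s$, so they are linearly
  independent.

  It remains to check that all other inequalities are strict. For
  $f_k$ with $k\notin I$ this follows from (ii) by continuity. By (i)
  and continuity, the function $\tau\mapsto g_s(x(\eta),\tau,\eta)$ is
  strictly convex on $[0,n\eta]$. It vanishes at $i_s\eta$ and at
  $(i_s+1)\eta$. Hence it is positive at every point of $[0,n\eta]$
  outside $[i_s\eta,(i_s+1)\eta]$, and in particular at $i\eta$ for all
  $i\notin\{i_s,i_s+1\}$.
\end{proof}

We will apply the lemma to finitely many points $x^*$ at once, always
with the same functions. A single small $\eta$ then works for all these
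points and all tuples $(i_1,\ldots,i_m)$. The resulting vertices are
pairwise distinct. Indeed, those that come from different points $x^*$
converge to different limits, and those that come from the same point
have different tight inequalities.

\section{Lines avoiding unit balls}
\label{sec:lines}

A line is free with respect to a set of unit balls if and only if its
squared distance from each center, minus one, is nonnegative. By the
simple vertices of $\fF(\Sigma)$ we mean those of this system of
inequalities. We write the points of $\EE^d$ as pairs $(y,z)$, with
$y\in\EE^{d-1}$, and we call $z$ the \emph{height} of the point.

\subsection{From corners to free lines}
\label{subsec:corners}

Let $S$ be the unit sphere of $\EE^{d-1}$ centered at the origin. For
$a\in S$, let $T_a=\{w\in\EE^{d-1}:\ip{a}{w}=1\}$ be the hyperplane
tangent to $S$ at $a$. Let $Q=\{q_1,q_2,\ldots\}$ and
$R=\{r_1,r_2,\ldots\}$ be finite subsets of $\EE^{d-1}$. A
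\emph{corner} of $(Q,R)$ is a pair $(a,w)$, with $a\in S$ and
$w\in T_a\setminus\{a\}$, that has the following two properties:
\begin{enumerate}
\item[(C1)] $\|a-q_j\|\ge1$ for all $j$, with equality for exactly
  $d-2$ indices, and the corresponding vectors $a-q_j$, together with
  $a$, are linearly independent;
\item[(C2)] $\|w-r_l\|\ge1$ for all $l$, with equality for exactly
  $d-2$ indices, and the corresponding vectors $w-r_l$, together with
  $a$, are linearly independent.
\end{enumerate}
In other words, the unit balls centered at $Q$ cut caps out of $S$, and
$a$ is a vertex of what remains of $S$. Likewise, $w$ is a vertex of
what remains of $T_a$ after removing the unit balls centered at $R$.

Fix a separation $\Lambda>2$ and an integer $n\ge2$. For
$0<\eta\le1/n$ put $L=\Lambda/\eta$, and let $\Sigma_\eta$ be the set
of unit balls in $\EE^d$ with centers
\begin{equation}\label{equ:centers}
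  (0,i\Lambda),\ 1\le i\le n;\qquad
  (q_j,-j\Lambda),\ 1\le j\le|Q|;\qquad
  (r_l,L+l\Lambda),\ 1\le l\le|R|.
\end{equation}
We refer to the first $n$ balls as the \emph{row}. Since
$L\ge n\Lambda$, the heights of any two centers differ by at least
$\Lambda$. In particular, the balls are pairwise disjoint.

For $a,b\in\EE^{d-1}$, let
\[
  \ell(a,b)=\{(a+zb,\,Lz): z\in\mathbb{R}\}.
\]
The pairs $(a,b)$ are smooth coordinates on the set of non-horizontal
lines. Consider a point $(c,Lz)$, and put $v=a+zb-c$. The vector from
this point to the point of $\ell(a,b)$ at the same height is $(v,0)$,
and the direction of the line is $(b,L)$. The squared distance from the
point to the line is therefore
$\|v\|^2-\ip{v}{b}^2/(\|b\|^2+L^2)$. Hence $\ell(a,b)$ avoids the
interior of the unit ball centered at $(c,Lz)$ if and only if
\begin{equation}\label{equ:F}
  F(a,b;c,z;\eta):=\|a+zb-c\|^2-1
  -\frac{\eta^2\,\ip{a+zb-c}{b}^2}{\Lambda^2+\eta^2\|b\|^2}\ \ge\ 0.
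\end{equation}
The function $F$ is smooth for all real values of its arguments,
including $\eta=0$, where the last term disappears. This expresses the
familiar fact that, for nearly vertical lines, widely spaced balls
behave like horizontal discs.

\begin{lemma}\label{lem:corners}
  If $(Q,R)$ has at least $M$ corners, then $\fF(\Sigma_\eta)$ has at
  least $(n-1)M$ simple vertices for all sufficiently small $\eta>0$.
  More precisely, for each of the $M$ corners and each $1\le i\le n-1$
  there is a simple vertex tangent to the $i$-th and $(i+1)$-st balls
  of the row, and to the balls for which equality holds in (C1) and
  (C2).
\end{lemma}

\begin{proof}
  The heights in \eqref{equ:centers} are $L\cdot i\eta$,
  $L\cdot(-j\eta)$ and $L\cdot(1+l\eta)$. Write $x=(a,b)$, and define
  \begin{gather*}
    g(x,\tau,\eta)=F(a,b;0,\tau;\eta),\\
    f_j(x,\eta)=F(a,b;q_j,-j\eta;\eta),\qquad
    \tilde f_l(x,\eta)=F(a,b;r_l,1+l\eta;\eta).
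  \end{gather*}
  The line $\ell(a,b)$ is free if and only if $g(x,i\eta,\eta)\ge0$,
  $f_j(x,\eta)\ge0$ and $\tilde f_l(x,\eta)\ge0$ for all $i$, $j$ and
  $l$. This is a system as in Lemma~\ref{lem:stack}, with $D=2d-2$ and
  a single stack. For $\eta=0$ we have
  \[
    g=\|a+\tau b\|^2-1,\qquad f_j=\|a-q_j\|^2-1,\qquad
    \tilde f_l=\|a+b-r_l\|^2-1.
  \]

  Let $(a,w)$ be a corner, and take $x^*=(a,b)$ with $b=w-a$. At
  $x=x^*$, $\tau=\eta=0$ we have $g=\|a\|^2-1=0$,
  $\partial_\tau g=2\ip{a}{b}=0$ and $\partial_\tau^2g=2\|b\|^2>0$,
  which is condition (i). By (C1) and (C2), exactly $2(d-2)=D-2$ of the
  functions $f_j$ and $\tilde f_l$ vanish at $x^*$ and the others are
  positive, which is condition (ii).

  To verify (iii), let $(a',b')$ be orthogonal to all $D$ gradients.
  Then
  \[
    \ip{a}{a'}=0,\qquad
    \ip{a-q_j}{a'}=0,\qquad
    \ip{b}{a'}+\ip{a}{b'}=0,\qquad
    \ip{w-r_l}{a'+b'}=0,
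  \]
  where $j$ and $l$ range over the indices for which equality holds in
  (C1) and (C2). By (C1), the first two groups of equations say that
  $a'$ is orthogonal to a basis of $\EE^{d-1}$, so $a'=0$. By (C2), the
  last two groups then say the same of $b'$. Hence the gradients are
  linearly independent.

  Distinct corners give distinct points $x^*$. The claim now follows
  from Lemma~\ref{lem:stack} and the remark after it.
\end{proof}

\subsection{Lower bound construction in three dimensions}
\label{subsec:three}

Let $d=3$, so that $S$ is the unit circle and $T_a$ is a line. Write
$e(\theta)=(\cos\theta,\sin\theta)$. Given $n\ge1$, put
$\delta=1/(16n^2)$, and define $Q$ and $R$ by
\[
  q_j=2\cos\delta\cdot e(3j\delta),\quad1\le j\le n,\qquad\qquad
  r_l=(1,3l),\quad1\le l\le n.
\]

\begin{lemma}\label{lem:plane}
  The pair $(Q,R)$ has at least $4n^2$ corners. For every $j$ and $l$,
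  four of them satisfy $\|a-q_j\|=\|w-r_l\|=1$.
\end{lemma}

\begin{proof}
  We first choose $a$. For $a=e(\theta)$ we have
  \[
    \|a-q_j\|^2-1=4\cos\delta\,\bigl(\cos\delta-\cos(\theta-3j\delta)\bigr).
  \]
  Let $\theta$ be one of the $2n$ angles $(3j\pm1)\delta$,
  $1\le j\le n$. Note that
  \begin{equation}\label{equ:theta}
    0<\theta\le(3n+1)\delta\le\frac{1}{4n}.
  \end{equation}
  We have $\|a-q_j\|=1$. For $j'\ne j$ we have
  $2\delta\le|\theta-3j'\delta|\le\frac14$, and so $\|a-q_{j'}\|>1$.
  The angle between $a$ and $q_j$ is $\delta$, so $a$ and $a-q_j$ are
  linearly independent. Thus (C1) holds.

  We now fix such an $a$, and choose $w$. Put
  $a^\perp=(-\sin\theta,\cos\theta)$. The points of $T_a$ are
  $w=a+\psi a^\perp$, $\psi\in\mathbb{R}$, and
  \[
    \|w-r_l\|^2=h_l^2+(\psi-\psi_l)^2,
  \]
  where
  \[
    h_l=\ip{r_l}{a}-1=\cos\theta-1+3l\sin\theta,\qquad
    \psi_l=\ip{r_l}{a^\perp}=3l\cos\theta-\sin\theta.
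  \]
  By \eqref{equ:theta} we have $\cos\theta\ge\frac{31}{32}$ and
  $0<\sin\theta\le\frac{1}{4n}$, and hence
  $-\frac1{32}\le h_l\le\frac34$. Therefore $\|w-r_l\|\le1$ holds
  precisely on the interval $J_l=[\psi_l-s_l,\psi_l+s_l]$, where
  $s_l=\sqrt{1-h_l^2}\in(0,1]$. Since
  $\psi_{l+1}-\psi_l=3\cos\theta>2$, the intervals $J_l$ are pairwise
  disjoint. Since $\psi_1>2$, none of them contains $0$.

  Let $\psi$ be one of the two endpoints of $J_l$. Then $w\ne a$,
  $\|w-r_l\|=1$, and $\|w-r_{l'}\|>1$ for all $l'\ne l$. Moreover,
  $\ip{w-r_l}{a^\perp}=\pm s_l\ne0$, so $a$ and $w-r_l$ are linearly
  independent. Thus (C2) holds. We have found two choices of $a$ for
  each $j$ and, for each of them, two choices of $w$ for each $l$.
\end{proof}

Applying Lemma~\ref{lem:corners} to these sets, with a row of $n+1$
balls, we obtain our main result.

\begin{theorem}\label{thm:three}
  For every $n\ge1$ and every $\Lambda>2$ there is a set $\Sigma$ of
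  $3n+1$ unit balls in $\EE^3$, with centers at mutual distance at
  least $\Lambda$, such that $\fF(\Sigma)$ has at least $4n^3$ simple
  vertices. These vertices are tangent to $n^3$ distinct quadruples of
  balls.
\end{theorem}

If the number of balls is not of the form $3n+1$, we add one or two
balls far from the others and from the lines just constructed. In view
of the upper bounds of \cite{aaks05,r12} quoted in
Section~\ref{sec:intro}, we get:

\begin{corollary}\label{cor:three}
  The worst-case complexity of the set of free lines among $n$ unit
  balls in $\EE^3$ is $\Omega(n^3)$, and $O(n^{3+\epsilon})$ for every
  $\epsilon>0$. The same holds for pairwise disjoint balls, and for
  pairwise disjoint unit balls.
\end{corollary}

\section{Unions and intersections of unit balls}
\label{sec:balls}

Let $Y$ be a finite set of points, and let $\sigma\in\{+1,-1\}$.
Consider the system
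\begin{equation}\label{equ:balls}
  \sigma\,(\|x-c\|^2-1)\ge0,\qquad c\in Y.
\end{equation}
For $\sigma=-1$ it describes the intersection of the closed unit balls
centered at $Y$. For $\sigma=+1$ it describes the complement of the
union of the open balls. We treat the two cases together, using several
stacks. The case $\sigma=+1$ is essentially known \cite{bd99,ep24}, and
the idea of placing short arcs at the vertices of a simplex appears in
\cite{ep24}. We include this case because Section~\ref{sec:high} needs
the vertices to be simple.

\begin{lemma}\label{lem:balls}
  Let $n\ge2$. Let $m\ge1$ if $\sigma=+1$, and $m\ge2$ if $\sigma=-1$.
  There is a set $Y$ of $(m+1)n$ points in $\EE^{2m+1}$ for which the
  system \eqref{equ:balls} has at least $2n(n-1)^m$ simple vertices.
\end{lemma}

\begin{proof}
  Write $\EE^{2m+1}=\EE^{m-1}\times\EE^m\times\EE^2$, and let
  $e_1,\ldots,e_m$ be the standard basis of $\EE^m$. If $m\ge2$, let
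  $p_1,\ldots,p_m\in\EE^{m-1}$ be the vertices of a regular simplex
  centered at the origin, with circumradius $r=\frac12$. If $m=1$, let
  $p_1=0$ and $r=0$. Put $\rho=\sqrt{1-r^2}$, and let $\Gamma$ be the
  circle of points $(0,0,u)$ with $\|u\|=\rho$.

  We first define the $m$ stacks. Let $\kappa=0$ if $\sigma=+1$, and
  $\kappa=4$ if $\sigma=-1$, so that $\sigma(1-2\kappa r^2)=1$ in both
  cases. For $1\le s\le m$ put
  \[
    c_s(\tau)=\bigl((1-\kappa\tau^2)p_s,\ \tau e_s,\ 0\bigr),\qquad
    g_s(x,\tau)=\sigma\,(\|x-c_s(\tau)\|^2-1).
  \]
  At every point $x^*$ of $\Gamma$ we have
  $g_s(x^*,\tau)=\tau^2+\sigma\kappa^2r^2\tau^4$. Hence condition (i)
  of Lemma~\ref{lem:stack} holds along all of $\Gamma$.

  Next we define $n$ balls that cut disjoint arcs out of $\Gamma$. Put
  $\delta=\pi/(2n)$ and
  \[
    t=\sigma\rho\cos\delta+\sqrt{1-\rho^2\sin^2\delta}.
  \]
  Then $\rho^2+t^2-2\sigma\rho t\cos\delta=1$. Furthermore $t>0$: this
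  is clear for $\sigma=+1$, and for $\sigma=-1$ it follows from
  $\rho<1$. For $1\le l\le n$ put
  \[
    o_l=\sigma t\,e(4l\delta),\qquad
    f_l(x)=\sigma\,(\|x-(0,0,o_l)\|^2-1),
  \]
  where $e(\theta)=(\cos\theta,\sin\theta)$ as before. On $\Gamma$ we
  have
  \[
    f_l(0,0,\rho\,e(\theta))
    =2\rho t\,\bigl(\cos\delta-\cos(\theta-4l\delta)\bigr).
  \]
  Let $x^*=(0,0,u)$ be one of the $2n$ points with
  $u=\rho\,e((4l\pm1)\delta)$. Then $f_l(x^*)=0$, and $f_{l'}(x^*)>0$
  for all $l'\ne l$. Thus condition (ii) holds with $I=\{l\}$.

  Up to nonzero factors, the gradients of $g_s$, $\partial_\tau g_s$
  and $f_l$ at $x=x^*$, $\tau=0$ are
  \[
    (-p_s,0,u),\qquad(0,e_s,0),\qquad(0,0,u-o_l).
  \]
  The average of the vectors of the first kind is $(0,0,u)$, and their
  differences span the factor $\EE^{m-1}$. The vectors of the second
  kind span the factor $\EE^m$. Finally, $u$ and $u-o_l$ span $\EE^2$,
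  because $t\sin\delta\ne0$. So these $2m+1$ vectors form a basis, and
  condition (iii) holds.

  Let $Y$ consist of the points $c_s(i\eta)$, $1\le s\le m$,
  $1\le i\le n$, and of the points $(0,0,o_l)$, $1\le l\le n$. For
  small $\eta>0$, Lemma~\ref{lem:stack} gives $(n-1)^m$ simple vertices
  near each of the $2n$ points $x^*$.
\end{proof}

For $\sigma=-1$ and $d=2m+1\ge5$, the lemma gives an intersection of
$O(n)$ unit balls with $\Omega(n^{m+1})=\Omega(n^{\cexp{d}})$ vertices.
The argument fails for $d=3$, as it must: there $\Gamma$ has radius
one, and no unit ball contains all of $\Gamma$ but a short arc.

For even $d=2m\ge4$ we use the same stacks, replace the factor $\EE^2$
by $\EE^1$, omit the points $o_l$, and take $x^*=(0,0,\rho)$. The
vectors $(-p_s,0,\rho)$ and $(0,e_s,0)$ form a basis, so
Lemma~\ref{lem:stack} gives $(n-1)^m$ simple vertices from $mn$ balls.
In both parities the vertices lie at distance less than one from the
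origin. We can therefore reach any larger number of balls by adding
balls centered near the origin. Since the intersection of any $n$ balls
in $\EE^d$ has complexity $O(n^{\cexp{d}})$ \cite{a87,a88}, we have
proved:

\begin{theorem}\label{thm:inter}
  For every fixed $d\ge4$, the worst-case complexity of the
  intersection of $n$ unit balls in $\EE^d$ is $\Theta(n^{\cexp{d}})$.
\end{theorem}

\section{Lines avoiding unit balls in higher dimensions}
\label{sec:high}

We now combine the two previous sections. Throughout this section, $Y$
is the set given by Lemma~\ref{lem:balls} for $\sigma=+1$, and
$V=2n(n-1)^m$. By the \emph{vertices of $Y$} we mean the $V$ simple
vertices constructed in that lemma.

Suppose first that $d\ge5$ is odd. Take $m=(d-3)/2$, so that
$Y\subset\EE^{d-2}$ and $V=\Omega(n^{(d-1)/2})$. We construct sets
$Q,R\subset\EE^{d-1}$, of size $O(n)$, with at least $V^2$ corners.

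Translate $Y$ so that none of its vertices is the origin. Write
$\EE^{d-1}=\mathbb{R}\times\EE^{d-2}$, and put
\[
  a_0=(1,0),\qquad R=\{(1,y):y\in Y\}.
\]
The hyperplane $T_{a_0}$ is $\{1\}\times\EE^{d-2}$. For each vertex $v$
of $Y$, the point $w=(1,v)$ differs from $a_0$ and satisfies (C2) with
$a=a_0$. It solves the equation $\ip{a}{w}=1$ and $d-2$ equations of
the form $\|w-r_l\|^2=1$. By (C2), the Jacobian matrix of these $d-1$
equations with respect to $w$ is invertible. By the implicit function
theorem and continuity, there is a neighborhood $U$ of $a_0$ in $S$
such that, for every $a\in U$, at least $V$ points
$w\in T_a\setminus\{a\}$ satisfy (C2). We may assume that $U$ lies in
an open hemisphere.

To define $Q$, let $\varphi:\EE^{d-2}\to S\setminus\{-a_0\}$ be the
inverse of the stereographic projection from $-a_0$. It is a
diffeomorphism, it maps the origin to $a_0$, and it maps balls to
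spherical caps. Shrink the configuration of unit balls centered at $Y$
towards the origin, until $\varphi$ maps all the closed balls into $U$.
The $j$-th ball becomes a cap with some center $u_j\in S$ and angular
radius $\delta_j<\frac{\pi}{2}$. Put $q_j=2\cos\delta_j\cdot u_j$. For
$a\in S$ we have
\[
  \|a-q_j\|^2-1=4\cos\delta_j\,(\cos\delta_j-\ip{a}{u_j}),
\]
so the unit ball centered at $q_j$ meets $S$ exactly in the $j$-th cap.
Let $a\in U$ be the image of one of the shrunken vertices of $Y$. It
lies on the boundaries of exactly $d-2$ caps and outside all the
others, and these boundaries have linearly independent normals within
$S$. The normal to the $j$-th boundary is a nonzero multiple of the
component of $a-q_j$ orthogonal to $a$. Hence $a$ satisfies (C1).

We have found $V$ choices of $a$ and, for each of them, $V$ choices of
$w$. Lemma~\ref{lem:corners} now gives $(n-1)V^2=\Omega(n^d)$ simple
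vertices from $O(n)$ balls.

Suppose next that $d\ge4$ is even. In this case the row is not needed.
Take $m=(d-2)/2$, so that $Y\subset\EE^{d-1}$ and $V=\Omega(n^{d/2})$.
Put $Q=R=Y$, and keep only the last two families of balls in
\eqref{equ:centers}. For $\eta=0$, the functions $f_j$ and $\tilde f_l$
in the proof of Lemma~\ref{lem:corners} give two copies of the system
\eqref{equ:balls}. One is in the variable $a$, and the other is in the
independent variable $w=a+b$. Every ordered pair of vertices of $Y$ is
thus a simple vertex of the combined system. By Lemma~\ref{lem:stack}
with no stacks, these $V^2=\Omega(n^d)$ vertices persist for small
$\eta>0$.

Adding distant balls as in Subsection~\ref{subsec:three}, and recalling
Theorem~\ref{thm:three} for $d=3$, we conclude:

\begin{theorem}\label{thm:high}
  Fix $d\ge3$ and $\Lambda>2$. There are sets $\Sigma$ of $n$ unit
  balls in $\EE^d$, with centers at mutual distance at least $\Lambda$,
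  for which the complexity of $\fF(\Sigma)$ is $\Omega(n^d)$.
\end{theorem}

\section{Summary and open problems}
\label{sec:concl}

We have shown that the free lines among $n$ pairwise disjoint unit
balls in $\EE^3$ can have complexity $\Omega(n^3)$. The upper bound of
\cite{aaks05} therefore has the right exponent, and neither congruence
nor separation of the balls lowers it. A factor $n^\epsilon$ remains
between the two bounds, and we do not know whether the true order of
growth is exactly $n^3$.

Our construction counts vertices. It does not give a cubic lower bound
on the number of connected components of $\fF(\Sigma)$, and it would be
interesting to determine how large this number can be for unit balls.
The construction also places one family of balls very far from the
other two. We would like to know how the worst-case complexity depends
on the diameter of a set of disjoint unit balls.

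A companion problem concerns the lines that meet \emph{all} the balls.
For arbitrary radii in $\EE^3$, Agarwal, Aronov and Sharir \cite{aas99}
proved that these lines have worst-case complexity $\Omega(n^3)$ and
$O(n^{3+\epsilon})$. Our argument does not extend their lower bound to
unit balls, since it relies on free lines passing between the balls of
each family.

Finally, the stack construction determines the worst-case complexity of
the intersection of $n$ unit balls, namely $\Theta(n^{\cexp{d}})$, in
every dimension $d\ge4$. For free lines in these dimensions it gives
$\Omega(n^d)$, whereas counting the faces of the whole arrangement in
the space of lines gives $O(n^{2d-2})$. Finding the exponent for
$d\ge4$ is left open.

\begin{thebibliography}{99}

\bibitem{aaks05}
P.~K. Agarwal, B.~Aronov, V.~Koltun, and M.~Sharir.
Lines avoiding unit balls in three dimensions.
\emph{Discrete Comput. Geom.}, 34:231--250, 2005.

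\bibitem{aas99}
P.~K. Agarwal, B.~Aronov, and M.~Sharir.
Line transversals of balls and smallest enclosing cylinders in three
dimensions.
\emph{Discrete Comput. Geom.}, 21:373--388, 1999.

\bibitem{a87}
F.~Aurenhammer.
Power diagrams: properties, algorithms and applications.
\emph{SIAM J. Comput.}, 16:78--96, 1987.

\bibitem{a88}
F.~Aurenhammer.
Improved algorithms for discs and balls using power diagrams.
\emph{J. Algorithms}, 9:151--161, 1988.

\bibitem{beg98}
M.~de Berg, H.~Everett, and L.~J. Guibas.
The union of moving polygonal pseudodiscs: combinatorial bounds and
applications.
\emph{Comput. Geom.}, 11:69--81, 1998.

\bibitem{bcddy96}
J.-D. Boissonnat, A.~C\'er\'ezo, O.~Devillers, J.~Duquesne, and
M.~Yvinec.
An algorithm for constructing the convex hull of a set of spheres in
dimension $d$.
\emph{Comput. Geom.}, 6:123--130, 1996.

\bibitem{bk03}
J.-D. Boissonnat and M.~I. Karavelas.
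On the combinatorial complexity of Euclidean Voronoi cells and convex
hulls of $d$-dimensional spheres.
In \emph{Proc. 14th ACM-SIAM Sympos. Discrete Algorithms}, pages
305--312, 2003.

\bibitem{bd99}
H.~Br\"onnimann and O.~Devillers.
The union of unit balls has quadratic complexity, even if they all
contain the origin.
Research report, INRIA, 1999.

\bibitem{ep24}
H.~Edelsbrunner and J.~Pach.
Maximum Betti numbers of \v{C}ech complexes.
In \emph{Proc. 40th Internat. Sympos. Comput. Geom.}, 2024.

\bibitem{gl12}
M.~Glisse and S.~Lazard.
On the complexity of sets of free lines and line segments among balls
in three dimensions.
\emph{Discrete Comput. Geom.}, 47:756--772, 2012.

\bibitem{g56}
B.~Gr\"unbaum.
A proof of V\'azsonyi's conjecture.
\emph{Bull. Res. Council Israel, Sect. A}, 6:77--78, 1956.

\bibitem{hs94}
D.~Halperin and M.~Sharir.
New bounds for lower envelopes in three dimensions, with applications
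to visibility in terrains.
\emph{Discrete Comput. Geom.}, 12:313--326, 1994.

\bibitem{h56}
A.~Heppes.
Beweis einer Vermutung von A.~V\'azsonyi.
\emph{Acta Math. Acad. Sci. Hungar.}, 7:463--466, 1956.

\bibitem{kt09}
M.~I. Karavelas and E.~Tzanaki.
Convex hulls of spheres and convex hulls of convex polytopes lying on
parallel hyperplanes.
arXiv:0911.5086, 2009.

\bibitem{p94}
M.~Pellegrini.
On lines missing polyhedral sets in 3-space.
\emph{Discrete Comput. Geom.}, 12:203--221, 1994.

\bibitem{r12}
N.~Rubin.
Lines avoiding balls in three dimensions revisited.
\emph{Discrete Comput. Geom.}, 48:65--93, 2012.

\bibitem{s57}
S.~Straszewicz.
Sur un probl\`eme g\'eom\'etrique de P.~Erd\H{o}s.
\emph{Bull. Acad. Polon. Sci., Cl.~III}, 5:39--40, 1957.

\end{thebibliography}

\end{document}
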